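\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp asymptotics for a semilinear elliptic boundary value problem arising in cardiac electrophysiology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the stationary monodomain equation $-\dv(a\nabla u)+\chi_{\Om\setminus\om}u^3=f$ in dimension $N=2,3$, where the conductivity $a$ equals $k\in(0,1)$ in an ischemic region $\om$ and $1$ elsewhere. Beretta, Cerutti, Manzoni and Pierotti found the leading term of the boundary perturbation, with an error $o(|\om|)$ along subsequences, for fixed $k$ and regions kept away from the boundary. We prove a two-term expansion for arbitrary measurable regions, which may touch the boundary. Its remainder is explicit in $|\om|$ and $k$, and optimal in both. For fixed $k$ it is $O(|\om|^{5/3})$ in three dimensions and $O(|\om|^2|\log|\om||)$ in two. We also find the exact range of contrasts in which the leading-order formula holds for all shapes, namely $k\gg|\om|^{2/N}$.
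\end{abstract}

\section{Introduction}

When part of the heart muscle receives too little blood, it conducts poorly and loses its excitability. Both changes leave a trace in the electric potential on the heart wall, and one would like to use this trace to find the ischemic region while it is still small. Methods for doing so rest on an asymptotic formula for the boundary potential. Their accuracy depends on its remainder, and their scope depends on the shapes, positions and conductivities for which it is valid. We study these two questions for a stationary monodomain model.

Our starting point is the work of Beretta, Cerutti, Manzoni and Pierotti \cite{BCMP}, who carried the representation formula of Capdeboscq and Vogelius \cite{CV} over to this model. They take a fixed conductivity $k$ in the ischemic region $\om$, a source $f$ bounded below by a positive constant, and regions contained in a fixed compact subset of the domain. Along a subsequence, they express the boundary perturbation through a polarization tensor, up to an error $o(|\om|)$. Beretta, Manzoni and Ratti \cite{BMR} observed that $f\not\equiv0$ suffices and designed a reconstruction algorithm. The formula was applied to stability in \cite{BCeR}. It was extended to time-dependent models in \cite{BCCMR,BCaR}, again with fixed contrast, separation from the boundary and an error $o(|\om|)$. Perfectly insulating regions are studied in \cite{BCP}.

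More is known for linear equations. Higher-order terms are available for inclusions of small \emph{diameter} \cite{AK,BP}. For such inclusions Nguyen and Vogelius \cite{NV} proved that the leading-order formula for the conductivity equation holds uniformly in the contrast. For general sets away from the boundary, Capdeboscq and Ong \cite{CO} allow unbounded contrast. In our notation they assume $|\om|/k\to0$ and obtain an error $o(|\om|/k)$. The quantity $|\om|/k$ can be far larger than the perturbation itself, as happens for a ball when $k\to0$.

In this paper $\om$ is any measurable set, and the estimates are stated for each set, without subsequences. We prove the following.
\begin{itemize}
\item For H\"older continuous sources there is an expansion with two terms. Its remainder, relative to the natural size of the leading term, is $O(|\om|^{2/N}/k)$, with a logarithmic correction when $N=2$. This is optimal for every admissible value of the volume and of the contrast.
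\item For the sources $f\in L^p$ of \cite{BCMP} and fixed $k$, the leading-order formula has error $O(|\om|^{1+1/N})$. No sign condition and no separation from the boundary are needed.
\item The leading-order formula holds for all shapes if $|\om|^{2/N}/k\to0$. It fails for spherical shells if this ratio stays away from zero. So the uniformity in the contrast found in \cite{NV} does not extend to the present equation.
\end{itemize}
For $N=2$ our range of contrasts is that of \cite{CO}. For $N=3$ it is smaller, and it has to be if the error is to be small compared with the perturbation. We do not propose a replacement formula beyond the threshold.

Several ingredients come from elsewhere. The correctors and the use of duality to bound their $L^2$ norm are those of \cite{CV}. Multiplying correctors by derivatives of the background solution is the two-scale ansatz of homogenization \cite{JKO}. Trading ellipticity for integrability in the Sobolev inequality is classical for degenerate equations \cite{Tr}. The critical scaling of $k$ is that of double-porosity models \cite{ADH}. What we add is a way to control all errors by the polarization energy of $\om$ and the single length $|\om|^{1/N}k^{-1/2}$, together with examples showing that this is sharp.

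Section 2 recalls the model and Section 3 states the results. Section 4 contains the estimates for the direct problem, from which the asymptotic formulas are derived in Section 5. Optimality is proved in Section 6, and an application to localization is given in Section 7. The weighted Poincar\'e inequalities used throughout are proved in the Appendix.

\section{The model: a nonlinear diffusion-reaction equation}

In the monodomain description of an insulated heart $\Om$ (see \cite{CPS}), the transmembrane potential satisfies
\[
\p_tu-\dv(a\nabla u)+\chi_{\Om\setminus\om}I_{\rm ion}(u)=f
\]
with no current through $\p\Om$. Here $f$ is the applied current, and the factor $\chi_{\Om\setminus\om}$ switches off the ionic current in the ischemic region. We normalize the healthy conductivity to $1$ and write
\[
a=1-\kappa,\qquad \kappa=(1-k)\chi_\om,\qquad 0<k<1 .
\]
We keep the simplifications of \cite{BCMP}: the state is stationary, the tissue is isotropic, and $I_{\rm ion}(u)=u^3$. In contrast to that paper, $k$ may be small and $\om$ may reach the heart wall.

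\section{Statement of the problem and main results}

Let $\Om\subset\R^N$, $N\in\{2,3\}$, be a bounded connected open set with $C^\infty$ boundary. Let $\om\subset\Om$ be measurable, with $0<|\om|<|\Om|$. Let $f\in L^p(\Om)$ with $p>N$, and assume $f\not\equiv0$, since otherwise all potentials vanish. The perturbed and unperturbed potentials solve
\begin{equation}\label{prob}
\begin{cases}-\dv(a\nabla u)+\chi_{\Om\setminus\om}u^3=f&\text{in }\Om,\\ a\,\p_nu=0&\text{on }\p\Om,\end{cases}
\qquad
\begin{cases}-\Delta U+U^3=f&\text{in }\Om,\\ \p_nU=0&\text{on }\p\Om,\end{cases}
\end{equation}
and we put $w=u-U$. Let $N_U(x,y)$ be the Green function of $-\Delta+3U^2$ with homogeneous Neumann condition. Repeated indices are summed, integrals are over $\Om$ unless stated otherwise, and $\|\cdot\|_q$ is the norm of $L^q(\Om)$.

We treat two kinds of boundary measurement $\Gamma$. Each comes with a test function $W\in C^2(\overline\Om)$.
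\begin{itemize}
\item[(a)] \emph{Averages.} Here $W$ solves $-\Delta W+3U^2W=0$ in $\Om$, and $\Gamma=\int_{\p\Om}w\,\p_nW$.
\item[(b)] \emph{Point values.} Here $y\in\p\Om$, $\om\cap B(y,d)=\emptyset$ for some $d>0$, and
\[
\Gamma=w(y),\qquad W(x)=\zeta\big((x-y)/d\big)N_U(x,y),
\]
where $\zeta$ is a fixed smooth function, equal to $0$ on $B_{1/4}$ and to $1$ outside $B_{1/2}$. In particular $W=N_U(\cdot,y)$ near $\overline\om$.
\end{itemize}
Constants may depend on $\Om$ and $f$, on a bound for $\|W\|_{C^2}$ in case (a), and on $d$ in case (b). They never depend on $\om$ or $y$. They depend on $k$ only where $k$ is said to be fixed.

For $j=1,\dots,N$, the corrector $v^j\in H^1(\Om)$ is the function of mean zero such that
\begin{equation}\label{corr}
\int\sigma^j\cdot\nabla\phi=0\quad\forall\phi\in H^1(\Om),\qquad\text{where }\sigma^j=a\nabla v^j-\kappa e_j .
\end{equation}
Up to a constant, $x_j+v^j$ is the auxiliary function used in \cite{CV,BCMP}. The two terms of the expansion are
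\begin{align*}
\A(W)&=\int_\om\Big((1-k)(\delta_{ij}+\p_iv^j)\,\p_iU\,\p_jW+U^3W\Big),\\
\B(W)&=\int_\Om\p_iU\,(v^i\sigma^j-v^j\sigma^i)\cdot\nabla\p_jW+\int_\om v^j\,\p_j(U^3W).
\end{align*}
Their size is governed by
\[
\E=|\om|+\sum_j\int a|\nabla v^j|^2,\qquad
\ell=\frac{|\om|^{1/N}}{\sqrt k},\qquad
\rho=\begin{cases}\ell^2+\E\log(1/\ell),&N=2,\\ \ell^2,&N=3.\end{cases}
\]
Taking $\phi=v^j$ in \eqref{corr} gives $\int a|\nabla v^j|^2=\int\kappa\,\p_jv^j$. So $\E$ is comparable to $|\om|$ plus the trace of the total polarization tensor $\int\kappa(\delta_{ij}+\p_iv^j)$. The same identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{Ebound}
|\om|\le\E\le(N+1)|\om|/k\le(N+1)\ell^N .
\end{equation}
In particular $\rho\to0$ as $\ell\to0$.

\begin{theorem}\label{main}
Let $f$ be H\"older continuous on $\overline\Om$. There are $\ell_0,C>0$ such that, for every measurable $\om$ and every $k\in(0,1)$ with $\ell\le\ell_0$,
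\begin{equation}\label{twoterm}
|\Gamma-\A(W)-\B(W)|\le C\,\E\rho .
\end{equation}
Moreover $|\A(W)|\le C\E$ and $|\B(W)|\le C\E\rho^{1/2}$.
\end{theorem}

For fixed $k$, the right-hand side of \eqref{twoterm} is $O(|\om|^{5/3})$ if $N=3$ and $O(|\om|^2|\log|\om||)$ if $N=2$. Rougher sources are covered by the next result.

\begin{theorem}\label{fixed}
Let $k$ be fixed and $f\in L^p(\Om)$, $p>N$. For every measurable $\om$ of sufficiently small measure,
\[
|\Gamma-\A(W)|\le C|\om|^{1+1/N}.
\]
\end{theorem}

Passing to the limit gives formulas of the type proved in \cite{BCMP}. In case (b) we assume that $y$ and $d$ do not depend on $n$.

\begin{corollary}\label{limit}
Let $(\om_n,k_n)$ satisfy $|\om_n|^{2/N}/k_n\to0$.
\begin{itemize}
\item[(i)] There are a subsequence, a probability measure $\nu$ on $\overline\Om$, a bounded field $\mathcal P$ of symmetric nonnegative matrices, and a function $0\le\theta\le1$, with $\operatorname{tr}\mathcal P+\theta\ge1$, such that for all H\"older continuous $f$
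\[
\Gamma_n=\E_n\int_{\overline\Om}\big(\mathcal P_{ij}\,\p_iU\,\p_jW+\theta\,U^3W\big)\,d\nu+o(\E_n).
\]
Here $\theta\nu$ is the weak$^*$ limit of $\E_n^{-1}\chi_{\om_n}dx$.
\item[(ii)] Let $k_n=k$ be fixed. Along a subsequence, $|\om_n|^{-1}\chi_{\om_n}dx$ converges weakly$^*$ to a measure $\mu$ on $\overline\Om$, and for all $f\in L^p(\Om)$
\[
\Gamma_n=|\om_n|\int_{\overline\Om}\big((1-k)\mathcal M_{ij}\,\p_iU\,\p_jW+U^3W\big)\,d\mu+o(|\om_n|).
\]
The matrix $\mathcal M$ is symmetric, independent of $f$, and satisfies $I\le\mathcal M\le k^{-1}I$ $\mu$-a.e.
\end{itemize}
In case (b), $W$ may be replaced by $N_U(\cdot,y)$ in both formulas.
\end{corollary}

Part (ii) contains the main theorem of \cite{BCMP}. Neither the remainder in \eqref{twoterm} nor the range of contrasts in Corollary \ref{limit} can be improved.

\begin{theorem}\label{sharp}
Let $\Om=B_1$ and $f=1$, so that $U=1$. Let $\Gamma$ be the average given by the radial solution of $\Delta W=3W$ with $W(0)=1$.
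\begin{itemize}
\item[(i)] There are $c,\ell_1>0$ such that, whenever $m>0$ and $k\in(0,1)$ satisfy $m^{1/N}k^{-1/2}\le\ell_1$, some ball or spherical shell $\om$ of volume $m$ satisfies
\[
|\Gamma-\A(W)-\B(W)|\ge c\,\E\rho .
\]
\item[(ii)] Let $m_n\to0$ and $\inf_nm_n^{2/N}/k_n>0$. The shells $\om_n=B_{r_n}\setminus B_{r_n/2}$ of volume $m_n$ satisfy
\[
\E_n=O(m_n),\qquad \limsup_n\frac{\Gamma_n}{m_n}<1=\lim_n\frac{\A_n(W)}{m_n}.
\]
\end{itemize}
\end{theorem}

Since $\nabla U=0$ in these examples, no other choice of polarization tensor can repair the formula. Since $w$ is constant on $\p B_1$, they are also examples for point values.

\section{The direct problem}

Each problem in \eqref{prob} has a unique solution in $H^1(\Om)$, the minimizer of a strictly convex coercive functional. This is shown in \cite[Section 4]{BCMP}, by an argument that does not use the position of $\om$. The same section gives $U\in W^{2,p}(\Om)\subset C^1(\overline\Om)$. If $f$ is H\"older continuous, then $U\in C^2(\overline\Om)$ by Schauder theory. Note that $U\not\equiv0$.

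Subtracting the weak formulations gives, for $\phi\in H^1(\Om)$,
\begin{equation}\label{eqw}
\int a\nabla w\cdot\nabla\phi+\int_{\Om\setminus\om}Qw\phi=\int\kappa\nabla U\cdot\nabla\phi+\int_\om U^3\phi,
\qquad Q=u^2+uU+U^2\ge\tfrac34U^2 .
\end{equation}

We use the notation
\[
\|\phi\|_a^2=\int a|\nabla\phi|^2,\qquad \|\phi\|_*^2=\|\phi\|_a^2+\|\phi\|_2^2,\qquad
[h]_L=\|h\|_{H^1}+L\|h\|_{H^2}+L^2\|h\|_{H^3}.
\]
For $0<L\le1/2$, let $\Pi_L$ be the orthogonal projection of $L^2(\Om)$ onto the span of the Neumann eigenfunctions of $-\Delta$ with eigenvalue at most $L^{-2}$. It acts componentwise on vector fields. Put $\beta(L)^2=\log(1/L)$ if $N=2$ and $\beta(L)^2=1/L$ if $N=3$. The inequalities we need for these objects are Lemmas \ref{bern} and \ref{poinc} in the Appendix. Throughout this section $\ell\le\ell_0$, with $\ell_0$ small enough.

\subsection{Main estimates}

Set
\[
\tau^j=\kappa(e_j+\nabla v^j)=\nabla v^j-\sigma^j,\qquad P_{ij}=\kappa\delta_{ij}+a\nabla v^i\cdot\nabla v^j .
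\]
Then $\|\sigma^j\|_2\le2\E^{1/2}$ and $\|P_{ij}\|_1\le\E$. For Lipschitz $\eta$, the identity $\int\sigma^i\cdot\nabla(v^j\eta)=0$ reads
\begin{equation}\label{Pid}
\int\tau^j_i\,\eta=\int P_{ij}\,\eta+\int v^j\,\sigma^i\cdot\nabla\eta .
\end{equation}

\begin{proposition}\label{correctors}
For all $F\in C^1(\overline\Om)$ and $\phi\in H^1(\Om)$,
\begin{gather}
\|v^j\|_2^2\le C\E\rho,\qquad \|\phi\|_{L^2(\om)}^2\le C\rho\|\phi\|_*^2,\label{vL2}\\
\Big|\int\phi\,\sigma^j\cdot\nabla F\Big|\le C(\E\rho)^{1/2}\|F\|_{C^1}\|\phi\|_* .\label{sigma}
\end{gather}
Here $C$ and $\ell_0$ depend only on $\Om$.
\end{proposition}

\begin{proof}
\emph{Step 1: proof of \eqref{vL2}.} Let $L=K\ell$, with $K\ge1$ to be chosen, and take $\ell_0\le L_0/K$, with $L_0$ as in Lemma \ref{poinc}. By \eqref{Pid} and Lemma \ref{bern}, every field $h\in H^3(\Om)^N$ satisfies
\begin{equation}\label{tau0}
\Big|\int\tau^j\cdot h\Big|\le C\big(\E\beta(L)+\E^{1/2}L^{-N/2}\|v^j\|_2\big)[h]_L .
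\end{equation}
The function $\Pi_Lv^j$ has mean zero. Let $\psi$ solve $-\Delta\psi=\Pi_Lv^j$, $\p_n\psi=0$. Elliptic regularity and \eqref{spec} give $[\nabla\psi]_L\le C\|\Pi_Lv^j\|_2$. By \eqref{corr},
\[
\|\Pi_Lv^j\|_2^2=\int\nabla v^j\cdot\nabla\psi=\int\tau^j\cdot\nabla\psi .
\]
We bound this by \eqref{tau0}, and we bound $v^j-\Pi_Lv^j$ by Lemma \ref{poinc}(i). The result is
\[
\|v^j\|_2\le C\big(L\E^{1/2}+\E\beta(L)+\E^{1/2}L^{-N/2}\|v^j\|_2\big),
\]
with $C$ independent of $K$. By \eqref{Ebound}, $\E^{1/2}L^{-N/2}\le2K^{-N/2}$. Fix $K$ so large that the last term can be absorbed. By \eqref{Ebound} again, $L^2+\E\beta(L)^2\le C\rho$. This proves the first inequality in \eqref{vL2}, and the second follows from Lemma \ref{poinc}(ii). Inequality \eqref{tau0} now becomes
\begin{equation}\label{tau1}
\Big|\int\tau^j\cdot h\Big|\le C(\E\rho)^{1/2}[h]_L .
\end{equation}

\emph{Step 2.} We claim that
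\begin{equation}\label{sigmaH}
\Big|\int\sigma^j\cdot H\Big|\le C(\E\rho)^{1/2}\|H\|_{H^1}\qquad\forall H\in H^1(\Om)^N .
\end{equation}
The contribution of $H-\Pi_LH$ is at most $2\E^{1/2}L\|\nabla H\|_2$. Solve a Neumann problem to write $\Pi_LH=h+\nabla\psi$, where $h$ is orthogonal to all gradients. Elliptic regularity and \eqref{spec} give $[h]_L\le C[\Pi_LH]_L\le C\|H\|_{H^1}$. Since $\sigma^j$ and $h$ are both orthogonal to gradients,
\[
\int\sigma^j\cdot\Pi_LH=\int\sigma^j\cdot h=-\int\tau^j\cdot h .
\]
Now \eqref{tau1} proves the claim.

\emph{Step 3: proof of \eqref{sigma}.} By Lemma \ref{poinc}(i), the contribution of $\phi-\Pi_L\phi$ is at most $C\E^{1/2}L\|F\|_{C^1}\|\phi\|_a$. The same lemma gives $\|\Pi_L\phi\|_{H^1}\le C\|\phi\|_*$. Extend $\Pi_L\phi$ to $\varphi\in H^1(\R^N)$ and $F$ to $C^1(\R^N)$, with comparable norms. The field $\varphi\nabla F$ belongs to $L^2(\R^N)$. So does its curl, whose components are $\p_i\varphi\,\p_lF-\p_l\varphi\,\p_iF$. By the Fourier transform, its solenoidal part $H$ satisfies
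\[
\|H\|_{H^1(\R^N)}\le C\|F\|_{C^1}\|\phi\|_* .
\]
The difference $\varphi\nabla F-H$ is the gradient of a function in $H^1_{\rm loc}(\R^N)$, so it is orthogonal to $\sigma^j$ on $\Om$. It remains to apply \eqref{sigmaH}.
\end{proof}

The next bound is uniform although the ellipticity constant $k$ may tend to zero.

\begin{proposition}\label{bounded}
If $f$ is bounded, then $\|u\|_\infty\le\|f\|_\infty^{1/3}+C\ell$.
\end{proposition}

\begin{proof}
Let $t\ge t_0=\|f\|_\infty^{1/3}$. Put $\varphi=(u-t)_+$, $\om_t=\om\cap\{u>t\}$ and $m(t)=|\om_t|$. On $\{u>t\}$ we have $u^3-f\ge3t_0^2\varphi$. Testing \eqref{prob} with $\varphi$ therefore gives
\begin{equation}\label{trunc}
\|\varphi\|_a^2+3t_0^2\int_{\Om\setminus\om}\varphi^2\le\|f\|_\infty\int_{\om_t}\varphi .
\end{equation}
Both $\varphi$ and $\nabla\varphi$ vanish a.e.\ on $\om\setminus\om_t$. So the left-hand side is unchanged if $\om$ is replaced by $\om_t$, also in the definition of $a$.

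Suppose $m(t)>0$. Apply Lemma \ref{poinc}(ii) and (iii) to the set $\om_t$, with $b=1$ and $L=m(t)^{1/N}k^{-1/2}\le\ell$. Since $m(t)\le L^N$, we have $L^2+m(t)\beta(L)^2\le CL$. Hence
\[
\Big(\int_{\om_t}\varphi\Big)^2\le m(t)\|\varphi\|^2_{L^2(\om_t)}\le Cm(t)L\int_{\om_t}\varphi .
\]
It follows that
\[
(t'-t)\,m(t')\le Ck^{-1/2}m(t)^{1+1/N}\qquad\text{for }t'>t\ge t_0 .
\]
By Stampacchia's iteration lemma \cite[Lemme 4.1]{St}, this inequality forces $m(t)=0$ for $t=t_0+C'k^{-1/2}|\om|^{1/N}$. For this $t$, \eqref{trunc} gives $\varphi=0$. The same argument applies to $-u$.
\end{proof}

\subsection{Estimates on $u-U$}

For $Z\in C^2(\overline\Om)$ put $\widetilde Z=v^j\p_jZ\in H^1(\Om)$. Using $\phi\,\p_jZ$ as a test function in \eqref{corr}, we find
\begin{equation}\label{twoscale}
\int\kappa\nabla Z\cdot\nabla\phi=\int a\nabla\widetilde Z\cdot\nabla\phi+\cR_Z(\phi),
\qquad
\cR_Z(\phi)=\int\big(\phi\,\sigma^j-a\,v^j\nabla\phi\big)\cdot\nabla\p_jZ .
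\end{equation}
By Proposition \ref{correctors} and $a\le1$,
\begin{equation}\label{Rbound}
|\cR_Z(\phi)|\le C(\E\rho)^{1/2}\|Z\|_{C^2}\|\phi\|_* .
\end{equation}

\begin{theorem}\label{energy}
If $f$ is H\"older continuous, then $\|w-\widetilde U\|_*^2+\|w\|_2^2\le C\E\rho$.
\end{theorem}

\begin{proof}
Let $z=w-\widetilde U$. From \eqref{eqw} and \eqref{twoscale}, with $\phi=z$,
\[
\|z\|_a^2+\int_{\Om\setminus\om}Qz^2=\cR_U(z)+\int_\om U^3z-\int_{\Om\setminus\om}Q\widetilde Uz .
\]
By Lemma \ref{poinc}(iii) with $b=U$, the left-hand side is at least $c\|z\|_*^2$. The function $Q$ is bounded by Proposition \ref{bounded}. By \eqref{Rbound}, \eqref{vL2} and $|\om|\le\E$, each term on the right is therefore at most $C(\E\rho)^{1/2}\|z\|_*$. This bounds $z$. The bound for $w$ follows from $\|\widetilde U\|_2^2\le C\E\rho$.
\end{proof}

For rough sources we use other norms. Put
\[
\Lambda(\phi)=\int\big(\nabla w\cdot\nabla\phi+3U^2w\phi\big).
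\]
Equation \eqref{eqw} can be rewritten as
\begin{equation}\label{Lambda}
\Lambda(\phi)=\int\kappa\nabla u\cdot\nabla\phi+\int_\om(U^3+3U^2w)\phi-\int_{\Om\setminus\om}(3Uw^2+w^3)\phi .
\end{equation}
Let $s=2N/(N+1)$ and let $s'=2N/(N-1)$ be its conjugate exponent. Then $W^{1,s}(\Om)\subset L^{s'}(\Om)$ and $2/s=1+1/N$.

\begin{proposition}\label{Ls}
Let $k$ be fixed and $f\in L^p(\Om)$. Then
\[
\|w\|_{H^1}+\|v^j\|_{H^1}\le C|\om|^{1/2},\qquad
\|w\|_{W^{1,s}}+\|v^j\|_{W^{1,s}}+\|\sigma^j\|_s\le C|\om|^{1/s}.
\]
\end{proposition}

\begin{proof}
For the first bound, take $\phi=w$ in \eqref{eqw} and use Lemma \ref{poinc}(iii) and \eqref{Ebound}. H\"older's inequality on $\om$ then gives $\|\kappa\nabla u\|_s+\|\tau^j\|_s\le C|\om|^{1/s}$.

Since $\int\nabla v^j\cdot\nabla\phi=\int\tau^j\cdot\nabla\phi$ for all $\phi$, the standard $W^{1,s}$ estimate for the Neumann problem on a smooth domain gives $\|\nabla v^j\|_s\le C\|\tau^j\|_s$. This bounds $v^j$ and $\sigma^j$.

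The same estimate for $-\Delta+3U^2$ bounds $\|w\|_{W^{1,s}}$ by $C\sup\{\Lambda(\phi):\|\phi\|_{W^{1,s'}}\le1\}$. For such $\phi$, the terms of \eqref{Lambda} containing $\nabla u$ and $U^3$ are $O(|\om|^{1/s})$. The remaining terms are $O(|\om|)$, because $\|w\|_6\le C|\om|^{1/2}$ and $\|\phi\|_6\le C$.
\end{proof}

\section{Proof of the main results: the asymptotic formula}

We first relate the measurement to $\Lambda$.

\begin{lemma}\label{meas}
In case (a), $\Gamma=\Lambda(W)$. In case (b), $|\Gamma-\Lambda(W)|\le C(\|w\|_2^2+\|w\|_2^3)$.
\end{lemma}

\begin{proof}
Case (a) is Green's formula. In case (b), $w$ solves $-\Delta w+Qw=0$ in $\Om\cap B(y,d)$, with $Q\ge0$ and a homogeneous Neumann condition on $\p\Om\cap B(y,d)$. Hence $|w|$ is a subsolution of the Laplace equation there. The local maximum principle gives $|w|\le C\|w\|_2$ on $\Om\cap B(y,d/2)$, and $w$ is $C^1$ up to $\p\Om$ in $B(y,d)$.

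By the definition of the Green function, $w(y)=\Lambda(W)+\Lambda(W_0)$, where $W_0=N_U(\cdot,y)-W$. The function $W_0$ is supported in $\overline{B(y,d/2)}$ and is bounded in $W^{1,1}(\Om)$ uniformly in $y$. By \eqref{Lambda} and density, $\Lambda(W_0)=-\int(3Uw^2+w^3)W_0$. The bound follows.
\end{proof}

Both theorems come from the following exact identity.

\begin{proposition}\label{identity}
For $W\in C^2(\overline\Om)$ we have $\Lambda(W)=\A(W)+T(w)-R$, where
\begin{align*}
T(\phi)&=\cR_W(\phi)+\int\kappa\,v^j\,\nabla U\cdot\nabla\p_jW+\int_\om\big(U^3\widetilde W+3U^2\phi W\big),\\
R&=\int_{\Om\setminus\om}\Big((u^3-U^3)\widetilde W+(3Uw^2+w^3)W\Big).
\end{align*}
\end{proposition}

\begin{proof}
Apply \eqref{twoscale} with $Z=W$ and $\phi=w$, and then \eqref{eqw} with $\phi=\widetilde W$. This gives
\[
\int\kappa\nabla w\cdot\nabla W=\cR_W(w)+\int\kappa\nabla U\cdot\nabla\widetilde W+\int_\om U^3\widetilde W-\int_{\Om\setminus\om}(u^3-U^3)\widetilde W .
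\]
Also $\nabla U\cdot\nabla\widetilde W=\p_iv^j\,\p_iU\,\p_jW+v^j\nabla U\cdot\nabla\p_jW$. Insert both relations into \eqref{Lambda}, with $\phi=W$ and $\nabla u=\nabla U+\nabla w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{bounded}, $w$ is bounded. Hence, by \eqref{vL2}, Theorem \ref{energy} and Lemma \ref{meas},
\[
|R|+|\Gamma-\Lambda(W)|\le C\Big(\|w\|_2^2+\sum_j\|v^j\|_2^2\Big)\le C\E\rho .
\]
With $z=w-\widetilde U$, the estimates \eqref{Rbound} and \eqref{vL2} and Theorem \ref{energy} give
\[
|T(w)-T(\widetilde U)|=\Big|\cR_W(z)+\int_\om3U^2zW\Big|\le C(\E\rho)^{1/2}\|z\|_*\le C\E\rho .
\]
It remains to compute $T(\widetilde U)$. We have
\[
\cR_W(\widetilde U)=\int\p_iU\,\big(v^i\sigma^j-v^j\,a\nabla v^i\big)\cdot\nabla\p_jW-\int a\,v^iv^j\,\nabla\p_iU\cdot\nabla\p_jW .
\]
Adding the second term of $T$ replaces $a\nabla v^i$ by $a\nabla v^i-\kappa e_i=\sigma^i$. Moreover $U^3\widetilde W+3U^2\widetilde UW=v^j\p_j(U^3W)$. Therefore
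\[
T(\widetilde U)=\B(W)-\int a\,v^iv^j\,\nabla\p_iU\cdot\nabla\p_jW=\B(W)+O(\E\rho),
\]
and \eqref{twoterm} follows from Proposition \ref{identity}.

The bound on $\B$ follows from \eqref{vL2}, $\|\sigma^j\|_2\le2\E^{1/2}$ and $|\om|\le\E$. The bound on $\A$ follows from \eqref{Pid} with $\eta=\p_iU\,\p_jW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Proposition \ref{identity} involves no second derivatives of $U$. Write $v=(v^j)$ and $\sigma=(\sigma^j)$. By that proposition and Lemma \ref{meas},
\[
|\Gamma-\A(W)|\le C\int\Big(|w||\sigma|+|v||\nabla w|+(\chi_\om+|w|)(|v|+|w|)\Big)+C\int|w|^3(1+|v|).
\]
In the first integral, each product has one factor in $L^s$ and one in $L^{s'}$, both of norm $O(|\om|^{1/s})$ by Proposition \ref{Ls}. So this integral is $O(|\om|^{1+1/N})$. The second integral is at most $C\|w\|_6^3(1+\|v\|_2)\le C|\om|^{3/2}$, and $3/2\ge1+1/N$.
\end{proof}

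\begin{proof}[Proof of Corollary \ref{limit}]
We drop the index $n$. By \eqref{Pid} and \eqref{vL2},
\begin{equation}\label{samelimit}
\int\tau^j_i\,\eta=\int P_{ij}\,\eta+o(\E)\qquad\text{for each }\eta\in C^1(\overline\Om).
\end{equation}

(i) The probability densities $\E^{-1}(\chi_\om+\sum_ja|\nabla v^j|^2)$ dominate $\E^{-1}|P_{ij}|$ and $\E^{-1}\chi_\om$. They are in turn dominated by $\E^{-1}(\operatorname{tr}P+\chi_\om)$. Along a subsequence, these densities, $\E^{-1}P$ and $\E^{-1}\chi_\om$ converge weakly$^*$ to $\nu$, $\mathcal P\nu$ and $\theta\nu$, with the stated properties. Theorem \ref{main} and \eqref{samelimit} give the formula.

(ii) Now $\E$ is comparable to $|\om|$, and $|\om|^{-1}\tau^j_i$ is bounded in $L^1$. Along a subsequence, $|\om|^{-1}\chi_\om$ converges to $\mu$. By \eqref{samelimit}, we may assume that $|\om|^{-1}\tau^j_i$ and $|\om|^{-1}P_{ij}$ converge to the same measure $\mathbf P_{ij}$. This limit is symmetric, and $\mathbf P\ge(1-k)I\mu$.

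For the upper bound, let $\xi\in\R^N$, $\varphi=\xi_jv^j$ and $0\le\eta\in C^1(\overline\Om)$. By \eqref{samelimit} and Young's inequality,
\[
\int\eta\,a|\nabla\varphi|^2=\int\eta\,\kappa\,\xi\cdot\nabla\varphi+o(|\om|)
\le\frac12\int\eta\,a|\nabla\varphi|^2+\frac{(1-k)^2}{2k}|\xi|^2\int_\om\eta+o(|\om|).
\]
Hence $\mathbf P\le\big((1-k)+(1-k)^2/k\big)I\mu=(1-k)k^{-1}I\mu$. Thus $\mathbf P=(1-k)\mathcal M\mu$ with $I\le\mathcal M\le k^{-1}I$. The formula follows from Theorem \ref{fixed}, because $\p_iU\,\p_jW$ is continuous.

In case (b), take $\eta$ supported in $B(y,d)$ in \eqref{samelimit}. This shows that the limit measures vanish on $B(y,d)$, so the cutoff plays no role.
\end{proof}

\section{Optimality}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\om=B_r\setminus B'$ with $r$ small, where $B'$ is either empty or $B_{r/2}$. All constants are independent of $r$ and $k$. Put $G(t)=\log(e/t)$ if $N=2$ and $G(t)=1/t$ if $N=3$. Put $\gamma=r^NG(r)$, so that $\gamma\ge r^2$. We have
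\[
W(t)=1+\tfrac{3}{2N}t^2+O(t^4),\qquad \A(W)=\int_\om W,\qquad \B(W)=\int_\om v^j\p_jW .
\]

\emph{Step 1: the energy.} Choose a divergence-free field $\Theta\in C_c^\infty(B_2)^N$ equal to $e_j$ on $B_1$. Then
\[
\|v^j\|_a^2=(1-k)\int\big(\chi_\om e_j-\Theta(x/r)\big)\cdot\nabla v^j .
\]
The field in parentheses is bounded and vanishes outside $B_{2r}\setminus\om$, where $a=1$. Hence $\E\le C|\om|$. For $\ell\le\ell_0$ this implies $\rho\le C(\ell^2+\gamma)$.

\emph{Step 2: the measurement.} By uniqueness, $w$ is radial. Testing \eqref{eqw} with $\min(w,0)$ shows that $w\ge0$. The current through $\p B_t$ is
\[
J(t)=-|\p B_t|\,a\,w'(t)=|\om\cap B_t|-\int_{B_t\setminus\om}(u^3-1),\qquad J(1)=0 .
\]
Let $S=\int_{B'}(u^3-1)\ge0$ and
\[
J_0=J(r)=|\om|-S=\int_{B_1\setminus B_r}(u^3-1)\ge0 .
\]
On $[r,1]$ we have $0\le J\le J_0\le|\om|$, so $w$ is nonincreasing there. Since $u^3-1\ge3w$, this gives $w(1)\le CJ_0$, and then $w(t)\le CJ_0G(t)\le C$. Consequently $J_0-J(t)\le CJ_0t^NG(t)$ on $[r,1]$. Integrating $w'$ yields
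\[
w(r)=J_0\big(G(r)/|\p B_1|+O(1)\big).
\]
Green's formula in $B_1\setminus B_r$ now gives
\begin{equation}\label{Gam}
\Gamma=W(r)J_0+3w(r)\int_{B_r}W-\int_{B_1\setminus B_r}(3w^2+w^3)W
=J_0\Big(W(r)+\frac3N\gamma+O(r^N)\Big).
\end{equation}

\emph{Step 3: the ball.} Here $J_0=|\om|$. Separation of variables gives $v^j=c_rx_j$ in $\om$, where
\[
1+c_r=\frac{N}{N-1+k-(N-1)(1-k)r^N},\qquad\text{so that}\quad 0\le c_r\le\frac1{N-1}+O(r^N).
\]
By \eqref{Gam},
\[
\Gamma-\A(W)-\B(W)=|\om|\cdot\begin{cases}\frac32\gamma+O(r^2),&N=2,\\[3pt]
\big(\frac12+1-\frac3{10}-\frac35c_r\big)r^2+O(r^3),&N=3.\end{cases}
\]
For small $r$, in both dimensions,
\begin{equation}\label{ball}
\Gamma-\A(W)-\B(W)\ge\tfrac12|\om|\gamma .
\end{equation}

\emph{Step 4: the shell.} We show that the healthy core $B'$ absorbs a definite share of the current. On $[0,r/2]$ we have $J\le0$, so $w$ is nondecreasing. Therefore $|J(t)|\le(2t/r)^NS$ on this interval, and $3w(0)|B'|\le S$. It follows that $w(r/2)\le CSr^{-N}$. Across the shell,
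\[
k\big(w(r/2)-w(r)\big)=\int_{r/2}^r\frac{|\om\cap B_t|-S}{|\p B_t|}\,dt\ge cr^2-CSr^{2-N}.
\]
Since $w(r)\ge0$, we obtain $S\ge cr^{N+2}/(r^2+k)\ge c|\om|\min(1,\ell^2)$. By \eqref{Gam},
\begin{equation}\label{shell}
\Gamma-\A(W)=-S+O(|\om|\gamma)\le-|\om|\big(c\min(1,\ell^2)-C\gamma\big).
\end{equation}
No smallness of $\ell$ was used here. Together with Step 1, this proves (ii).

\emph{Step 5: proof of (i).} The values of $\gamma$ for a ball and a shell of the same volume are comparable. Let $K$ be a large constant. If $\ell^2\le K\gamma$, take the ball. Then $\E\rho\le C(K+1)|\om|\gamma$, and \eqref{ball} gives the claim.

Otherwise take the shell. Then $\rho\le C\ell^2$, and \eqref{vL2} gives $|\B(W)|\le Cr\int_\om|v|\le C|\om|r\ell$. By \eqref{shell},
\[
|\Gamma-\A(W)-\B(W)|\ge|\om|\ell^2\big(c-CK^{-1}-CK^{-1/2}\big)\ge c'\E\rho
\]
once $K$ is large enough.
\end{proof}

\begin{remark}
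The term $\B$ cannot be dropped from \eqref{twoterm}, and the exponent in Theorem \ref{fixed} is optimal for averages. To see this, fix $k$ and suppose $\Om\cap B_1=\{x_N>0\}\cap B_1$. Take $f=1$, $W=e^{\sqrt3x_N}$ and $\om=\Om\cap B_r$.

Let $\psi$ be the radial function supported in $B_1$ with $-|\p B_t|\,a\,\psi'(t)=|B_{\min(t,r)}|\,\eta(t)$, where $\eta$ is a smooth cutoff equal to $1$ on $[0,1/2]$ and to $0$ near $1$. Then $-\dv(a\nabla\psi)=\chi_\om+O(|\om|)$ in $\Om$, with no flux through $\p\Om$, and $\nabla\psi=-x/(Nk)$ in $\om$. By \eqref{corr} and \eqref{vL2},
\[
\int_\om v^N=\int\kappa\,\p_N\psi+O(|\om|\,\|v^N\|_2)=-\frac{1-k}{Nk}\int_\om x_N+o(r^{N+1}).
\]
Also $\B(W)=\sqrt3\int_\om v^N+o(r^{N+1})$, by \eqref{vL2}. Theorem \ref{main} then gives $|\Gamma-\A(W)|\ge c|\om|^{1+1/N}$ for small $r$.
\end{remark}

\section{Localization of a small inhomogeneity}

A constant source and exponential test functions are used in \cite[Section 6]{BCMP} to locate an inclusion. The second term of the expansion shows that the same data determine the volume to second order, whatever the shape.

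Fix $k$ and take $f=1$. Let $\om$ be measurable, with small diameter $r$ and barycenter $\bar x$. For a given $j$, let $\Gamma_\pm$ be the averages associated with $W_\pm=e^{\pm\sqrt3x_j}$. Theorem \ref{main} gives
\[
\Gamma_\pm=\int_\om W_\pm\,(1\pm\sqrt3\,v^j)+O(|\om|\rho).
\]
By \eqref{vL2}, the mean of $|v^j|$ over $\om$ is $O(\rho^{1/2})$. Let $b_j$ be the mean of $v^j$ over $\om$. Expanding $W_\pm$ at $\bar x$, we get
\[
\Gamma_\pm=|\om|\,e^{\pm\sqrt3(\bar x_j+b_j)}\big(1+O(r^2+\rho)\big).
\]
The unknown shift $b_j$ cancels in the product. Hence
\[
\sqrt{\Gamma_+\Gamma_-}=|\om|\big(1+O(r^2+\rho)\big),\qquad
\frac1{2\sqrt3}\log\frac{\Gamma_+}{\Gamma_-}=\bar x_j+O(r^2+\rho^{1/2}).
\]
The left-hand sides are computed from one boundary potential, without knowledge of $k$ or of the polarization tensor.

\section{Appendix: weighted Poincar\'e inequalities}

We use the notation of Section 4. Unless stated otherwise, constants here depend only on $\Om$. The first lemma collects standard inequalities. For $N=2$, the first bound in \eqref{sup} is a form of the Brezis--Gallouet inequality \cite{BG}.

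\begin{lemma}\label{bern}
Let $0<L\le1/2$. For $h\in H^3(\Om)$,
\begin{equation}\label{sup}
\|h\|_\infty\le C\beta(L)[h]_L,\qquad \|\nabla h\|_\infty\le CL^{-N/2}[h]_L .
\end{equation}
For $h\in H^1(\Om)$ and $m=1,2$,
\begin{equation}\label{spec}
\|h-\Pi_Lh\|_2\le L\|\nabla h\|_2,\qquad \|\Pi_Lh\|_{H^m}\le CL^{-m}\|\Pi_Lh\|_2,\qquad [\Pi_Lh]_L\le C\|h\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $h$ to $\R^N$ by an operator that is bounded on $H^1$, $H^2$ and $H^3$. Then \eqref{sup} follows from Fourier inversion, the Cauchy--Schwarz inequality, and
\[
\int_{\R^N}\frac{d\xi}{(1+|\xi|^2)(1+L|\xi|)^4}\le C\beta(L)^2,\qquad
\int_{\R^N}\frac{d\xi}{(1+L|\xi|)^4}\le CL^{-N}.
\]
The bounds \eqref{spec} follow from the eigenfunction expansion and elliptic regularity for the Neumann problem.
\end{proof}

The second lemma says that, at scales above $\ell$, the degenerate energy $\|\phi\|_a$ is as good as the Dirichlet energy.

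\begin{lemma}\label{poinc}
There is $L_0\in(0,1/2]$, depending only on $\Om$, such that the following hold for $\ell\le L\le L_0$ and $\phi\in H^1(\Om)$.
\begin{itemize}
\item[(i)] $\|\phi-\Pi_L\phi\|_2\le CL\|\phi\|_a$ and $\|\nabla\Pi_L\phi\|_2\le C\|\phi\|_a$.
\item[(ii)] $\|\phi\|^2_{L^2(\om)}\le C\big(L^2+|\om|\beta(L)^2\big)\|\phi\|_*^2$.
\item[(iii)] If $b\in C(\overline\Om)$, $b\not\equiv0$, and $|\om|$ is small in terms of $b$, then
\[
\|\phi\|_*^2\le C_b\Big(\|\phi\|_a^2+\int_{\Om\setminus\om}b^2\phi^2\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Extend $\phi$, $a$ and $\om$ to a fixed neighbourhood of $\overline\Om$ by even reflection in normal coordinates. This increases $|\om|$ and $\int a|\nabla\phi|^2$ by at most a constant factor. Choose $L_0$ so that the balls $B=B(x,2L)$, $x\in\Om$, lie in this neighbourhood.

Let $q=2N/(N+2)$, so that $1/q-1/2=1/N$, and let $\phi_B$ be the mean of $\phi$ on $B$. We use the scale-invariant Sobolev--Poincar\'e inequality, and then H\"older's inequality on $B\setminus\om$ and on $B\cap\om$ separately:
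\begin{align*}
\|\phi-\phi_B\|_{L^2(B)}\le C\|\nabla\phi\|_{L^q(B)}
&\le C\big(|B|^{1/N}+|\om|^{1/N}k^{-1/2}\big)\Big(\int_Ba|\nabla\phi|^2\Big)^{1/2}\\
&\le CL\Big(\int_Ba|\nabla\phi|^2\Big)^{1/2}.
\end{align*}
Let $\phi_L$ be the convolution of $\phi$ with a standard mollifier supported in $B_L$. By Young's inequality,
\[
\|\phi-\phi_L\|_{L^2(B(x,L))}+L\|\nabla\phi_L\|_{L^2(B(x,L))}\le C\|\phi-\phi_B\|_{L^2(B)} .
\]
Square this and sum over a covering of $\Om$ by balls $B(x,L)$ whose doubles have bounded overlap. We get
\[
\|\phi-\phi_L\|_2+L\|\nabla\phi_L\|_2\le CL\|\phi\|_a .
\]
Finally, writing $\phi=(\phi-\phi_L)+\phi_L$, the eigenfunction expansion gives
\[
\|\phi-\Pi_L\phi\|_2+L\|\nabla\Pi_L\phi\|_2\le2\big(\|\phi-\phi_L\|_2+L\|\nabla\phi_L\|_2\big).
\]

(ii) We have $\|\phi\|_{L^2(\om)}\le\|\phi-\Pi_L\phi\|_2+|\om|^{1/2}\|\Pi_L\phi\|_\infty$. By Lemma \ref{bern} and (i),
\[
\|\Pi_L\phi\|_\infty\le C\beta(L)\|\Pi_L\phi\|_{H^1}\le C\beta(L)\|\phi\|_* .
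\]

(iii) The functions $\phi$ and $\Pi_L\phi$ have the same mean $\bar\phi$. By (i) and the usual Poincar\'e inequality, $\|\phi-\bar\phi\|_2\le C\|\phi\|_a$. For small $|\om|$ we have $\int_{\Om\setminus\om}b^2\ge\frac12\int b^2$. Hence
\[
\frac{\bar\phi^{\,2}}2\int b^2\le2\int_{\Om\setminus\om}b^2\phi^2+2\|b\|_\infty^2\|\phi-\bar\phi\|_2^2,
\]
which bounds $\bar\phi$ and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} H. Ammari, H. Kang, \emph{High-order terms in the asymptotic expansions of the steady-state voltage potentials in the presence of conductivity inhomogeneities of small diameter}, SIAM J. Math. Anal. 34 (2003), 1152--1166.

\bibitem{ADH} T. Arbogast, J. Douglas, U. Hornung, \emph{Derivation of the double porosity model of single phase flow via homogenization theory}, SIAM J. Math. Anal. 21 (1990), 823--836.

\bibitem{BP} G. Bal, O. Pinaud, \emph{Small volume expansions for elliptic equations}, Asymptot. Anal. 70 (2010); arXiv:0805.0429.

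\bibitem{BCCMR} E. Beretta, C. Cavaterra, M. C. Cerutti, A. Manzoni, L. Ratti, \emph{An inverse problem for a semilinear parabolic equation arising from cardiac electrophysiology}, Inverse Problems 33 (2017), 105008.

\bibitem{BCaR} E. Beretta, C. Cavaterra, L. Ratti, \emph{On the determination of ischemic regions in the monodomain model of cardiac electrophysiology from boundary measurements}, Nonlinearity 33 (2020); arXiv:1906.06760.

\bibitem{BCMP} E. Beretta, M. C. Cerutti, A. Manzoni, D. Pierotti, \emph{On a semilinear elliptic boundary value problem arising in cardiac electrophysiology}, arXiv:1412.7395. Published as \emph{An asymptotic formula for boundary potential perturbations in a semilinear elliptic equation related to cardiac electrophysiology}, Math. Models Methods Appl. Sci. 26 (2016). Section numbers refer to the arXiv version.

\bibitem{BCP} E. Beretta, M. C. Cerutti, D. Pierotti, \emph{On a nonlinear model in domains with cavities arising from cardiac electrophysiology}, arXiv:2106.04213.

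\bibitem{BCeR} E. Beretta, M. C. Cerutti, L. Ratti, \emph{Lipschitz stable determination of small conductivity inclusions in a semilinear equation from boundary data}, Math. Eng. 3 (2021).

\bibitem{BMR} E. Beretta, A. Manzoni, L. Ratti, \emph{A reconstruction algorithm based on topological gradient for an inverse problem related to a semilinear elliptic boundary value problem}, Inverse Problems 33 (2017), 035010.

\bibitem{BG} H. Brezis, T. Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.

\bibitem{CO} Y. Capdeboscq, S. C. Y. Ong, \emph{Extending representation formulas for boundary voltage perturbations of low volume fraction to very contrasted conductivity inhomogeneities}, C. R. Math. 360 (2022), 127--150.

\bibitem{CV} Y. Capdeboscq, M. S. Vogelius, \emph{A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction}, Math. Model. Numer. Anal. 37 (2003), 159--173.

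\bibitem{CPS} P. Colli Franzone, L. F. Pavarino, S. Scacchi, \emph{Mathematical Cardiac Electrophysiology}, Springer, 2014.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{NV} H.-M. Nguyen, M. S. Vogelius, \emph{A representation formula for the voltage perturbations caused by diametrically small conductivity inhomogeneities. Proof of uniform validity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2283--2315.

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--257.

\bibitem{Tr} N. S. Trudinger, \emph{On the regularity of generalized solutions of linear, non-uniformly elliptic equations}, Arch. Rational Mech. Anal. 42 (1971), 50--62.

\end{thebibliography}

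\end{document}
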